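# SIGN CONDITIONS AND CONTINUA OF SPAN ZERO

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that a continuum has span zero if and only if it is atriodic, tree-like and a continuous image of a chainable continuum. Consequently confluent maps preserve span zero, which answers a question of Cook and Lelek. The proof replaces real valued functions by sign conditions in the lattice of open sets.

## Contents

1. Introduction
2. Patterns and their sign conditions
3. Transferring sign conditions to hereditarily indecomposable continua
4. Applications

## 1. Introduction

We prove a transfer theorem (3.5) for certain systems of inequalities in one unknown continuous function, with coefficients on an atriodic tree-like continuum $X$.[^1] If such a system is solvable on *some* continuum that maps onto $X$, then it is solvable on *every* hereditarily indecomposable continuum that maps onto $X$.

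Recall that $X$ has **span zero** [Lelek1964] if any two maps from a continuum to $X$ with the same image agree at some point. It is **weakly chainable** if it is a continuous image of a chainable continuum. A surjection $f:Y\longrightarrow X$ is **confluent** if for each subcontinuum $A$ of $X$, every component of $f^{-1}(A)$ is mapped onto $A$. The transfer theorem, combined with the published results listed in 4.1, gives the following.

(1) A continuum has span zero if and only if it is weakly chainable, atriodic and tree-like. The implication from left to right is known, see 4.1(i). The converse is proved in 4.2.

(2) Confluent images of continua of span zero have span zero. This solves Problem 86 of the University of Houston Problem Book, due to Cook and Lelek; cf. [Pearl2003, Continuum theory problems, 162(3)]. See 4.4.

(3) Every weakly chainable, atriodic, tree-like continuum has the fixed point property. See 4.5.

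(4) If $f$ is a confluent map defined on a chainable continuum, then $f\times f$ is confluent. This settles the arc-like case of Lelek's Problem 85 in the same book, see 4.6. The problem also asks about tree-like and acyclic domains, which we do not treat.

The problem of identifying the continua in (1) goes back to a question of Mohler, who asked whether weakly chainable, atriodic, tree-like continua are chainable. Partial results are in [OveTym1984a] and [Minc1993]. Hoehn's non-chainable continuum of span zero [Hoehn2011] gave a negative answer, but did not determine the class. Statement (2) was known for monotone maps and, by [Kawamu1988], for open maps. Its connection with products of maps is studied in [Overst1986]. The closest earlier result to our transfer theorem is the lifting technique of Hoehn and Oversteegen [HoeOve2016], which they apply with span zero as a hypothesis. Here span zero is the conclusion.

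The method resembles a step in Tressl's work on lattice ordered groups of continuous functions [Tressl2016, 2.4 and 3.1], where related work of Shen and Weispfenning is also reported. There, a quantifier over a function is traded for quantifiers over a finite *sign condition* of open sets, from which a function can be rebuilt. We take a similar step for one existential quantifier only, and we record signs only where the inequalities forbid equality. As a result, the set on which two sign conditions agree is open, and the induction in section 3 rests on this. The version we need is proved in 2.2.

[^1]: A continuum is a nonempty compact connected metric space, and maps are continuous. The remaining terms are recalled in 3.2 and 4.1.

## 2. Patterns and their sign conditions

Throughout this section, $K$ is a compact metric space and $U=(U_1,\ldots,U_n)$ is a sequence of open subsets of $K$, called a **pattern**.[^2] We fix integers $1\le a\le b\le n$ and write $J=\{a,\ldots,b\}$.

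[^2]: Chains following a pattern are a classical tool, going back to [Bing1948].

**2.1. Definition.** Let $D\subseteq K$ be closed.

(a) A map $h:D\longrightarrow[a,b]$ **follows** $U$ if for all $x\in D$ and $j\in J$,
$$|h(x)-j|\le\tfrac12\ \Longrightarrow\ x\in U_j .$$

(b) A **block at** $x\in K$ is a maximal nonempty set of consecutive integers contained in $\{j\in J\mid x\in U_j\}$.

(c) A **sign condition on $D$ over $J$** is a function $\sigma$ that assigns to each $x\in D$ a block $\sigma(x)$ at $x$, such that
$$O_j(\sigma)=\{x\in D\mid j\in\sigma(x)\}$$
is open in $D$ for all $j\in J$.

(d) We call $\sigma$ **full** if $O_a(\sigma)\ne\emptyset$ and $O_b(\sigma)\neq\emptyset$. We call $\sigma$ **wide on** a continuum $L\subseteq D$ if $L$ meets both of the sets
$$\{x\in D\mid\min\sigma(x)\le a+1\}\quad\text{and}\quad\{x\in D\mid\max\sigma(x)\ge b-1\}.$$
These two sets are open in $D$.

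If $U_j$ is the cozero set of $u_j\geq0$, then (a) is the system of strict inequalities $u_j\vee(|h-j|-\frac12)>0$ in the lattice ordered group $C(D)$. Choosing a block at $x$ amounts to prescribing the sign of $h(x)-j$ for each $j$ with $x\notin U_j$.

Condition (c) only involves the lattice of open sets. The families $(O_j(\sigma))_{j\in J}$ are exactly the open covers $(O_j)_{j\in J}$ of $D$ with
$$O_j\subseteq U_j,\qquad O_i\cap U_j\subseteq O_j\ \ (|i-j|=1),\qquad O_i\cap O_k\subseteq O_j\ \ (i<j<k).$$

**2.2. Proposition.** *Let $D\subseteq K$ be closed.*

(i) *Suppose $h:D\longrightarrow[a,b]$ follows $U$. Let $\sigma_h(x)$ be the block at $x$ containing the integers $j$ with $|h(x)-j|\le\frac12$. Then $\sigma_h$ is a sign condition.*

(ii) *Every sign condition $\sigma$ on $D$ is of the form $\sigma_h$, where $h$ follows $U$ and*
$$\min\sigma(x)\le h(x)\le\max\sigma(x)\quad\text{for all }x\in D.$$

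We say that such an $h$ **realizes** $\sigma$.

*Proof.* (i) There are one or two integers $j$ with $|h(x)-j|\le\frac12$. They are consecutive, lie in $J$ and satisfy $x\in U_j$, so $\sigma_h(x)$ is well defined.

Let $x'\in D$ be sufficiently close to $x$. Then $x'\in U_j$ for all $j\in\sigma_h(x)$, and every integer within $\frac12$ of $h(x')$ is within $\frac12$ of $h(x)$. Hence $\sigma_h(x)\subseteq\sigma_h(x')$, which shows that all $O_j(\sigma_h)$ are open.

(ii) Take a partition of unity $(\varphi_j)_{j\in J}$ on $D$ with $\{\varphi_j>0\}\subseteq O_j(\sigma)$ and put $h=\sum_j j\varphi_j$. Then $h(x)$ lies between $\min\sigma(x)$ and $\max\sigma(x)$. So every integer within $\frac12$ of $h(x)$ is in $\sigma(x)$. Thus $h$ follows $U$ and $\sigma_h=\sigma$. □

**2.3. Corollary.** *Let $\sigma$ and $\tau$ be sign conditions over $J$ on closed sets $D$ and $E$, respectively.*

(i) (Enlarging $J$) *If $J\subseteq J'=\{a',\ldots,b'\}\subseteq\{1,\ldots,n\}$, then there is a sign condition $\sigma'$ on $D$ over $J'$ with $\sigma(x)\subseteq\sigma'(x)$ for all $x$.*

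(ii) (Local extension) *$\sigma$ extends to a sign condition on a closed neighbourhood of $D$ in $K$.*

(iii) (Open agreement) *The set $\{\sigma=\tau\}$ is open in $D\cap E$.*

(iv) (Glueing) *If $\sigma=\tau$ on $D\cap E$, then $\sigma\cup\tau$ is a sign condition on $D\cup E$.*

(v) (Crossing) *If $\sigma$ is wide on a continuum $L\subseteq D\cap E$, then $\sigma$ and $\tau$ agree at some point of $L$.*

*Proof.* Let $h$ realize $\sigma$ and let $g$ realize $\tau$.

(i) The map $h$ still follows $U$ when considered as a map to $[a',b']$. Apply 2.2(i).

(ii) Extend $h$ to a map $K\longrightarrow[a,b]$ by Tietze's theorem. The set $\bigcup_{j\in J}(\{|h-j|\le\frac12\}\setminus U_j)$ is closed and disjoint from $D$. So $h$ follows $U$ on a closed neighbourhood of $D$, and 2.2(i) applies.

(iii) Blocks at the same point are equal or disjoint. Hence $\{\sigma=\tau\}=\bigcup_j\big(O_j(\sigma)\cap O_j(\tau)\big)$.

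(iv) The complement of $O_j(\sigma\cup\tau)$ in $D\cup E$ is the closed set $(D\setminus O_j(\sigma))\cup(E\setminus O_j(\tau))$.

(v) Suppose not. Then $h-g$ has no zero on $L$. Two distinct blocks at a point are separated by an integer that belongs to neither. Therefore, if $\min\sigma(x)\le a+1$, there is no block at $x$ below $\sigma(x)$. At such a point of $L$ we get $h<g$. Similarly $h>g$ at a point of $L$ with $\max\sigma(x)\ge b-1$. This contradicts the connectedness of $L$. □

## 3. Transferring sign conditions to hereditarily indecomposable continua

**3.1.** We first outline the argument. Let $p:Y\longrightarrow X$ and $q:K\longrightarrow X$ be surjections of continua, and let $V$ be a pattern on $X$. Suppose that a map $g$ on $Y$ follows $(p^{-1}(V_j))_j$. The closed sets $F_j=\{|g-j|\le\frac12\}$ cover $Y$, only neighbouring ones meet, and $p(F_j)\subseteq V_j$. We want a map on $K$ that follows $(q^{-1}(V_j))_j$. By 2.2 it is enough to find a sign condition.

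Because of 2.3(ii), we may pass to a minimal counterexample. We then have sign conditions on its proper subcontinua, and these have to be glued. On a hereditarily indecomposable continuum, agreement at a single point of each component of the overlap is enough for this (3.3). Such a point is provided by 2.3(v) if one of the two sign conditions is wide. We therefore strengthen the assertion and ask for *full* sign conditions, for all pairs of subcontinua of $K$ and $Y$ with the same image in $X$.

**3.2.** *Conventions and standard facts.* A continuum is **hereditarily indecomposable** if any two of its subcontinua are disjoint or nested. A **chain** on a continuum $Y$ is a cover $(F_1,\ldots,F_n)$ by nonempty closed sets with $F_i\cap F_j=\emptyset$ for $|i-j|>1$. For a subcontinuum $C\subseteq Y$ we write
$$J(C)=\{j\mid C\cap F_j\ne\emptyset\}.$$
By connectedness, $J(C)$ is a set of consecutive integers, and $F_j\cap F_{j+1}\neq\emptyset$ for $j<n$.

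We consider the following property of a continuum $X$.[^3]

(W) For every map $p$ from a continuum $C$ to $X$, each subcontinuum of $p(C)$ is the image of a subcontinuum of $C$.

[^3]: In the usual terminology, (W) says that all subcontinua of $X$ are in Class $(W)$.

The next four facts can be found in [Nadler1992].

(F1) Let $A,B$ be closed subsets of a compact metric space $S$ such that no continuum in $S$ meets both. Then $S$ is the disjoint union of closed sets $P\supseteq A$ and $R\supseteq B$.

(F2) In a nondegenerate continuum, the union of the proper subcontinua containing a given point is dense.

(F3) A proper subcontinuum of a hereditarily indecomposable continuum has empty interior.

(F4) The subcontinua of a continuum $L$ form a compact space in the Hausdorff metric. This space carries a Whitney map $\mu$, that is, a continuous real function that vanishes on singletons and is strictly increasing for inclusion. If $0\le t\le\mu(L)$, then every point of $L$ lies in a member of $\mu^{-1}(t)$.

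If $L$ is hereditarily indecomposable, then two members of $\mu^{-1}(t)$ that meet are nested and hence equal. So in this case $\mu^{-1}(t)$ is a partition of $L$.

In the next two lemmas, the pattern and the set $J$ are fixed. The separation argument in the first one is a variant of the one behind the characterization of hereditary indecomposability in [KraMin1977].

**3.3. Lemma.** *Let $D\subseteq K$ be closed subsets of a hereditarily indecomposable continuum. Let $\sigma$ be a sign condition on $D$ and let $\tau$ be a sign condition on $K$. If $\sigma$ and $\tau$ agree at some point of each component of $D$, then $\sigma$ extends to a sign condition on $K$.*

*Proof.* By 2.3(ii), $\sigma$ extends to a sign condition $\tilde\sigma$ on a closed neighbourhood of $D$ in $K$. Let $O$ be the interior of that neighbourhood in $K$. By 2.3(iii),
$$W=\{x\in O\mid\tilde\sigma(x)=\tau(x)\}$$
is open in $K$. It meets every component of $D$.

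Let $M\subseteq K$ be a continuum meeting both $D$ and $K\setminus O$. Then $M$ meets a component $D_0$ of $D$ and $M\not\subseteq D_0$. Hence $D_0\subseteq M$, and so $M$ meets $W$.

Thus (F1) applies, and $K\setminus W$ is the disjoint union of closed sets $P\supseteq D\setminus W$ and $R\supseteq K\setminus O$. The closed sets $D\cup P$ and $R$ are disjoint. Choose $G$ open in $K$ with $D\cup P\subseteq G$ and $\overline G\cap R=\emptyset$. Then $\overline G\subseteq O$ and $\overline G\setminus G\subseteq W$. By 2.3(iv) we may glue $\tilde\sigma|_{\overline G}$ and $\tau|_{K\setminus G}$, and the result extends $\sigma$. □

**3.4. Lemma.** *Let $L$ be a hereditarily indecomposable continuum and let $\mathcal P$ be a partition of $L$ into subcontinua that is compact in the Hausdorff metric. Suppose every $L'\in\mathcal P$ carries a sign condition that is wide on $L'$. Then $L$ carries a sign condition.*

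*Proof.* For $L'\in\mathcal P$, extend the given sign condition to a closed neighbourhood of $L'$ in $L$, using 2.3(ii). The extension is defined and wide on all members of $\mathcal P$ that are close enough to $L'$.

By compactness, $\mathcal P$ is therefore a union of closed subfamilies $\mathcal P_1,\ldots,\mathcal P_m$ with the following property. The closed set $D_i=\bigcup\mathcal P_i$ carries a sign condition $\sigma_i$ that is wide on each member of $\mathcal P_i$.

We construct a sign condition on $D_1\cup\ldots\cup D_i$ by induction on $i$, starting with $\sigma_1$. Let $\rho$ be a sign condition on $D_1\cup\ldots\cup D_{i-1}$ and put
$$E=(D_1\cup\ldots\cup D_{i-1})\cap D_i .$$
As $\mathcal P$ is a partition, $E$ is a union of members of $\mathcal P_i$. Hence every component of $E$ contains a member of $\mathcal P_i$. By 2.3(v) it contains a point at which $\rho$ and $\sigma_i$ agree. So by 3.3, $\rho|_E$ extends to a sign condition on $D_i$. We glue this extension to $\rho$ using 2.3(iv). □

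**3.5. Theorem.** *Let $X$ be a continuum with property* (W). *Let $p:Y\longrightarrow X$ and $q:K\longrightarrow X$ be maps of continua, where $K$ is hereditarily indecomposable. Let $(F_1,\ldots,F_n)$ be a chain on $Y$ and let $U$ be a pattern on $K$ with*
$$q^{-1}(p(F_j))\subseteq U_j\quad\text{for all }j .$$
*If $L\subseteq K$ and $C\subseteq Y$ are subcontinua with $q(L)=p(C)$, then $L$ carries a full sign condition over $J(C)$.*

*Proof.* By a *pair* we mean $(L,C)$, where $L\subseteq K$ and $C\subseteq Y$ are subcontinua with $q(L)=p(C)$. Pairs are ordered by inclusion in both entries. A pair is *good* if the assertion holds for it, and *bad* otherwise. Suppose there is a bad pair.

(a) *There is a minimal bad pair.*

Let $(L_\lambda,C_\lambda)_\lambda$ be a totally ordered family of bad pairs. Then $L=\bigcap L_\lambda$ and $C=\bigcap C_\lambda$ are continua, and compactness gives
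$$q(L)=\bigcap q(L_\lambda)=\bigcap p(C_\lambda)=p(C).$$
Since the $F_j$ are closed, $J(C_\lambda)=J(C)$ for all sufficiently small members of the family. A full sign condition on $L$ over $J(C)$ would extend to all sufficiently small $L_\lambda$ by 2.3(ii), and it would remain full. Hence $(L,C)$ is bad, and Zorn's lemma applies.

We fix a minimal bad pair $(L,C)$ and write $J=J(C)=\{a,\ldots,b\}$. If $p(C)$ were a singleton, then $L\subseteq U_j$ for all $j\in J$, and $\sigma(x)=J$ would define a full sign condition. So $L$ and $C$ are nondegenerate.

Consider the following open subsets of $C$:
$$G^-=C\setminus\bigcup_{j\ge a+2}F_j,\qquad G^+=C\setminus\bigcup_{j\le b-2}F_j .$$
They contain the nonempty sets $C\cap F_a$ and $C\cap F_b$, respectively. We call a subcontinuum of $C$ *long* if it meets both $G^-$ and $G^+$. All subcontinua of $C$ that are sufficiently close to $C$ are long.

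(b) *Let $(L',C')<(L,C)$ be a pair with $C'$ long. Then $L'$ carries a sign condition $\sigma$ over $J$ that is wide on $L'$. If $C'$ meets $F_a$, then also $O_a(\sigma)\ne\emptyset$, and likewise for $b$.*

By minimality, $L'$ carries a full sign condition over $J(C')\subseteq J$. As $C'$ is long, we have $\min J(C')\le a+1$ and $\max J(C')\ge b-1$. Now apply 2.3(i).

(c) *There is a sign condition $\tau$ on $L$ over $J$.*

If $p(C')=p(C)$ for a proper subcontinuum $C'$ of $C$, then $(L,C')$ is good and 2.3(i) gives $\tau$. So assume that there is no such $C'$.

Let $\mu$ be a Whitney map for $L$. We claim that for some $t$ with $0<t<\mu(L)$, the continuum $C'$ is long for every pair $(L',C')\le(L,C)$ with $\mu(L')=t$. Otherwise there are pairs $(L_k,C_k)\le(L,C)$ with $\mu(L_k)\to\mu(L)$ such that no $C_k$ is long. After passing to a subsequence, both $L_k$ and $C_k$ converge. The limit of the $L_k$ has the same $\mu$-value as $L$, so it is $L$. The limit $C_\infty$ of the $C_k$ then satisfies $p(C_\infty)=q(L)=p(C)$, whence $C_\infty=C$. But then $C_k$ is long for large $k$, a contradiction.

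Take $t$ as claimed and let $L'\in\mu^{-1}(t)$. By (W), applied to $p|_C$, there is a subcontinuum $C'\subseteq C$ with $p(C')=q(L')$. Then $C'$ is long and $L'\neq L$. By (b), $L'$ carries a sign condition over $J$ that is wide on $L'$. Now 3.4, applied to the partition $\mu^{-1}(t)$, gives $\tau$.

(d) *There are proper subcontinua $L_1,L_2$ of $L$ and sign conditions $\sigma_i$ on $L_i$ over $J$, such that $\sigma_i$ is wide on $L_i$, $O_a(\sigma_1)\ne\emptyset$ and $O_b(\sigma_2)\ne\emptyset$.*

By symmetry it suffices to find $L_1$ and $\sigma_1$. Take $y\in C\cap F_a$. By (F2), some proper subcontinuum $C_1$ of $C$ contains $y$ and meets $G^+$. Then $C_1$ is long. By (W), applied to $q|_L$, there is a subcontinuum $L_1\subseteq L$ with $q(L_1)=p(C_1)$. Now (b) gives $\sigma_1$.

If $L_1=L$, we use (F2) to choose a proper subcontinuum of $L$ that contains a point of $O_a(\sigma_1)$ and meets the nonempty open set $\{x\mid\max\sigma_1(x)\ge b-1\}$. We replace $L_1$ by this continuum and restrict $\sigma_1$ to it.

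(e) *The pair $(L,C)$ is good.*

By 2.3(v), $\sigma_2$ agrees with $\tau$ at a point of $L_2$. So by 3.3 it extends to a sign condition $\tau'$ on $L$. The set $O_b(\tau')$ is nonempty and open in $L$. By (F3) it contains a point $x\notin L_1$.

On $D=L_1\cup\{x\}$, take the sign condition that is $\sigma_1$ on $L_1$ and $\tau'(x)$ at $x$. It agrees with $\tau'$ at $x$ and, by 2.3(v), at a point of $L_1$. By 3.3 it extends to a sign condition $\sigma$ on $L$. We have $O_a(\sigma)\supseteq O_a(\sigma_1)\ne\emptyset$ and $x\in O_b(\sigma)$, so $\sigma$ is full.

This contradicts the choice of $(L,C)$. □

**3.6. Corollary.** *Let $X$ be a continuum with property* (W), *let $p:Y\longrightarrow X$ be a surjection from a continuum and let $(F_1,\ldots,F_n)$ be a chain on $Y$. Let $Z$ be a continuum and let $\alpha,\beta:Z\longrightarrow X$ be maps with $\alpha(Z)\subseteq\beta(Z)$. Then there are $z\in Z$ and $j\in\{1,\ldots,n\}$ with*
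$$\alpha(z),\ \beta(z)\in p(F_j).$$

*Proof.* Every continuum is a continuous image of a hereditarily indecomposable continuum, see [MacTym1984] or [HaMiPo2000]. Hence we may assume that $Z$ is hereditarily indecomposable. Let $\varepsilon>0$ and let $V_j$ be the open $\varepsilon$-neighbourhood of $p(F_j)$. By compactness, it suffices to find $z$ and $j$ with $\alpha(z),\beta(z)\in V_j$.

Using (W) twice, we get subcontinua $C'\subseteq C\subseteq Y$ with $p(C)=\beta(Z)$ and $p(C')=\alpha(Z)$. Write $J(C)=\{a,\ldots,b\}$. By 3.5, $Z$ carries

- a full sign condition $\sigma$ over $J(C)$ for the pattern $(\beta^{-1}(V_j))_j$, and
- a sign condition $\tau$ over $J(C')\subseteq J(C)$ for the pattern $(\alpha^{-1}(V_j))_j$.

If $j\in\sigma(z)\cap\tau(z)$ for some $z$ and $j$, we are done. Suppose instead that $\sigma(z)$ and $\tau(z)$ are disjoint for all $z$, and let $h$ and $g$ realize $\sigma$ and $\tau$. Then $h-g$ has no zero. It is negative on $O_a(\sigma)$ and positive on $O_b(\sigma)$. Both sets are nonempty and $Z$ is connected, a contradiction. □

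## 4. Applications

We begin by stating the results from the literature that connect 3.6 with span.

**4.1. Known facts on span, triods and confluent maps**

A continuum is **chainable** if it has chains with links of arbitrarily small diameter. It is **tree-like** if for each $\varepsilon>0$ it admits a map to a finite tree whose fibres have diameter less than $\varepsilon$. A **triod** is a continuum $T$ with a subcontinuum $N$ such that $T\setminus N$ is the union of three nonempty, mutually separated sets. A continuum is **atriodic** if it contains no triod.

(i) Chainable continua have span zero, and continua of span zero are atriodic [Lelek1964]. Continua of span zero are tree-like and weakly chainable [OveTym1984a], [OveTym1984b].

(ii) If a continuum $C$ is mapped onto an atriodic tree-like continuum $X$, then every subcontinuum of $X$ is the image of a subcontinuum of $C$. This is due to Grispolakis and Tymchatyn [GriTym1980], see also [Davis1984]. Subcontinua of $X$ are again atriodic and tree-like, so $X$ has property (W).

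(iii) Confluent images of tree-like continua are tree-like [McLean1972].

(iv) If three continua have a common point and none of them is contained in the union of the other two, then their union contains a triod [Sorgen1944].

(v) Confluent images of atriodic continua are atriodic. This is well known and follows from (iv).

*Proof of* (v). Let $f:Y\longrightarrow X$ be confluent and let $T\subseteq X$ be a triod, with $T\setminus N=P_1\cup P_2\cup P_3$ as above. The sets $A_i=N\cup P_i$ are continua. Take $y\in f^{-1}(N)$ and let $C_i$ be the component of $f^{-1}(A_i)$ containing $y$. Since $f(C_i)=A_i$, none of the $C_i$ is contained in the union of the other two. By (iv), $Y$ contains a triod. □

**4.2. Application I**

*The following are equivalent for every continuum $X$.*

(i) *$X$ has span zero.*

(ii) *$X$ is weakly chainable, atriodic and tree-like.*

(iii) *$X$ is weakly chainable and has property* (W).

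*Proof.* (i)$\Rightarrow$(ii) is 4.1(i), and (ii)$\Rightarrow$(iii) is 4.1(ii).

(iii)$\Rightarrow$(i). Let $p:Y\longrightarrow X$ be a surjection from a chainable continuum. Let $\alpha,\beta:Z\longrightarrow X$ be maps from a continuum with $\alpha(Z)\subseteq\beta(Z)$, and let $\varepsilon>0$. As $p$ is uniformly continuous, there is a chain $(F_j)_j$ on $Y$ such that all $p(F_j)$ have diameter less than $\varepsilon$. By 3.6 there is some $z\in Z$ with $d(\alpha(z),\beta(z))<\varepsilon$. Since $\varepsilon$ was arbitrary and $Z$ is compact, $\alpha$ and $\beta$ agree at some point. □

**4.3.** *Remarks.*

(i) None of the three conditions in 4.2(ii) can be omitted. The simple triod is weakly chainable and tree-like, the circle is weakly chainable and atriodic, and the continuum of [Ingram1972] is atriodic and tree-like. None of them has span zero.

(ii) By [Hoehn2011], the conditions in 4.2 do not imply that $X$ is chainable.

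**4.4. Application II**

*Let $Y$ be a continuum of span zero and let $f:Y\longrightarrow X$ be a surjection onto a continuum. Then $X$ has span zero if and only if it is atriodic and tree-like. In particular, if $f$ is confluent, then $X$ has span zero.*

*Proof.* By 4.1(i), $Y$ is weakly chainable, atriodic and tree-like. Hence $X$ is weakly chainable, and the equivalence follows from 4.2. If $f$ is confluent, then $X$ is tree-like and atriodic by 4.1(iii) and 4.1(v). □

**4.5. Application III**

*Every map from a weakly chainable, atriodic, tree-like continuum $X$ to itself has a fixed point.*

Without the word "atriodic" this is false, by [Minc1999].

*Proof.* In the proof of 4.2, (iii)$\Rightarrow$(i), take $Z=X$, let $\alpha$ be the given map and let $\beta$ be the identity. □

**4.6. Application IV**

*Let $f:Y\longrightarrow X$ be a confluent map of continua, where $Y$ is chainable.*

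(i) *Let $\alpha:Z\longrightarrow X$ be a map from a continuum, and let $z\in Z$, $y\in Y$ with $\alpha(z)=f(y)$. Then $(z,y)$ lies in a continuum*
$$M\subseteq\{(x,w)\in Z\times Y\mid\alpha(x)=f(w)\}$$
*that projects onto $Z$.*

(ii) *The map $f\times\mathrm{id}_T$ is confluent for every continuum $T$. If $f'$ is also a confluent map defined on a chainable continuum, then $f\times f'$ is confluent.*

*Proof.* (i) By 4.1(i), 4.4 and 4.2, $X$ has property (W). As in 3.6, we may assume that $Z$ is hereditarily indecomposable.

Let $\varepsilon>0$ and take a chain $(F_j)_j$ on $Y$ with links of diameter less than $\varepsilon$. Fix $i$ with $y\in F_i$. Let $U_j$ be the preimage under $\alpha$ of the open $\varepsilon$-neighbourhood of $f(F_j)$.

For a subcontinuum $L\subseteq Z$ containing $z$, let $C_L$ be the component of $f^{-1}(\alpha(L))$ containing $y$. By confluence, $f(C_L)=\alpha(L)$. We call $L$ *solved* if it carries a sign condition $\sigma$ over $J(C_L)$ with $i\in\sigma(z)$. Clearly $\{z\}$ is solved.

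*Claim.* $Z$ is solved.

Suppose not. The unsolved continua all contain $z$, so they are nested. Let $L$ be their intersection. The intersection of the corresponding continua $C_{L'}$ is a continuum in $f^{-1}(\alpha(L))$ containing $C_L$, hence is equal to $C_L$. Thus $J(C_{L'})=J(C_L)$ for all sufficiently small unsolved $L'$. By 2.3(ii), $L$ itself is unsolved. In particular $L$ is nondegenerate.

Write $J(C_L)=\{a,\ldots,b\}$. By 3.5, $L$ carries a full sign condition $\tau$ over this set. By (F2), there are two proper subcontinua of $L$ containing $z$ that meet $O_a(\tau)$ and $O_b(\tau)$, respectively. They are nested, and $\tau$ is wide on the larger one, say $L'$.

Since $L'\subsetneq L$, the continuum $L'$ is solved. By 2.3(i) it carries a sign condition $\sigma$ over $J(C_L)$ with $i\in\sigma(z)$. By 2.3(v) and 3.3, $\sigma$ extends to $L$. So $L$ is solved, and this contradiction proves the claim.

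Now let $\sigma$ witness that $Z$ is solved, and put
$$M_\varepsilon=\{(x,w)\in Z\times Y\mid w\in F_j\text{ for some }j\in\sigma(x)\}.$$
This set contains $(z,y)$ and projects onto $Z$. For $(x,w)\in M_\varepsilon$ we have
$$d(\alpha(x),f(w))\le\varepsilon+\max_j\operatorname{diam}f(F_j).\tag{$*$}$$

Call two points of $M_\varepsilon$ equivalent if they are joined by a finite sequence in $M_\varepsilon$ with steps shorter than $\varepsilon$ in the maximum metric. All points over a given $x\in Z$ are equivalent, because neighbouring links meet. Their class is a locally constant function of $x$, because the sets $O_j(\sigma)$ are open. As $Z$ is connected, there is only one class.

Choose $\varepsilon_k\to0$ such that the closures of the $M_{\varepsilon_k}$ converge in the Hausdorff metric to a compact set $M$. By the previous paragraph $M$ is connected. It contains $(z,y)$ and projects onto $Z$. By $(*)$ we have $\alpha(x)=f(w)$ for all $(x,w)\in M$.

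(ii) Let $Z\subseteq X\times T$ be a continuum and let $(y,t)\in Y\times T$ with $z=(f(y),t)\in Z$. Apply (i) to the projection $\alpha:Z\longrightarrow X$. The image of $M$ under $((x,s),w)\mapsto(w,s)$ is a continuum that contains $(y,t)$ and is mapped onto $Z$ by $f\times\mathrm{id}_T$. Hence $f\times\mathrm{id}_T$ is confluent.

Finally, $f\times f'=(f\times\mathrm{id})\circ(\mathrm{id}\times f')$, and compositions of confluent maps are confluent. □

## References

[Bing1948] R. H. Bing, *A homogeneous indecomposable plane continuum*, Duke Math. J. 15 (1948).

[Davis1984] J. F. Davis, *Atriodic acyclic continua and class W*, Proc. Amer. Math. Soc. 90 (1984).

[GriTym1980] J. Grispolakis and E. D. Tymchatyn, *Continua which are images of weakly confluent mappings only, I and II*, Houston J. Math. 5 (1979) and 6 (1980).

[HaMiPo2000] K. P. Hart, J. van Mill and R. Pol, *Remarks on hereditarily indecomposable continua*, arXiv:math/0010234.

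[Hoehn2011] L. C. Hoehn, *A non-chainable plane continuum with span zero*, Fund. Math. 211 (2011).

[HoeOve2016] L. C. Hoehn and L. G. Oversteegen, *A complete classification of homogeneous plane continua*, Acta Math. 216 (2016).

[Ingram1972] W. T. Ingram, *An atriodic tree-like continuum with positive span*, Fund. Math. 77 (1972).

[Kawamu1988] K. Kawamura, *On some properties on span*, J. Math. Soc. Japan 40 (1988).

[KraMin1977] J. Krasinkiewicz and P. Minc, *Mappings onto indecomposable continua*, Bull. Acad. Polon. Sci. 25 (1977).

[Lelek1964] A. Lelek, *Disjoint mappings and the span of spaces*, Fund. Math. 55 (1964).

[MacTym1984] T. Maćkowiak and E. D. Tymchatyn, *Continuous mappings on continua II*, Dissertationes Math. 225 (1984).

[McLean1972] T. B. McLean, *Confluent images of tree-like curves are tree-like*, Duke Math. J. 39 (1972).

[Minc1993] P. Minc, *On weakly chainable inverse limits with simplicial bonding maps*, Proc. Amer. Math. Soc. 119 (1993).

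[Minc1999] P. Minc, *A weakly chainable tree-like continuum without the fixed point property*, Trans. Amer. Math. Soc. 351 (1999).

[Nadler1992] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[Overst1986] L. G. Oversteegen, *On products of confluent and weakly confluent mappings related to span*, Houston J. Math. 12 (1986).

[OveTym1984a] L. G. Oversteegen and E. D. Tymchatyn, *On span and weakly chainable continua*, Fund. Math. 122 (1984).

[OveTym1984b] L. G. Oversteegen and E. D. Tymchatyn, *On span and chainable continua*, Fund. Math. 123 (1984).

[Pearl2003] E. Pearl (ed.), *Problems from Topology Proceedings*, arXiv:math/0312456.

[Sorgen1944] R. H. Sorgenfrey, *Concerning triodic continua*, Amer. J. Math. 66 (1944).

[Tressl2016] M. Tressl, *Interpreting formulas of divisible lattice ordered abelian groups*, arXiv preprint, September 2016.
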